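# Guarded Kleene Algebra with Tests is incomplete without the uniqueness axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The completeness theorems for Guarded Kleene Algebra with Tests (GKAT) and its probabilistic and weighted extensions assume a uniqueness axiom for systems of arbitrarily many equations. Smolka et al. conjectured in 2019 that GKAT is complete without it. We refute this conjecture and its probabilistic and weighted versions. Uniqueness for any bounded number of unknowns is still insufficient, and no finite set of additional equations makes GKAT complete. We then show that, for GKAT and weighted GKAT, the uniqueness axiom can be replaced by one cancellation rule.

## 1. Introduction

GKAT expressions are generated by

$$e,f::=b\mid p\mid e;f\mid e+_bf\mid e^{(b)}.$$

They denote assertions, actions, sequencing, conditionals and while loops. We identify a test $b$ with a set of atoms. Let $E(e)$ be the set of atoms on which $e$ terminates without acting, and call $e$ *productive* if $E(e)=\emptyset$. The axioms [1, 2] are

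$$e+_be=e,\quad e+_bf=f+_{\bar b}e,\quad (e+_bf)+_cg=e+_{b\cap c}(f+_cg),\quad e+_bf=b;e+_bf,$$

$$(e+_bf);g=e;g+_bf;g,\quad (e;f);g=e;(f;g),\quad 1;e=e=e;1,\quad 0;e=0,\quad b;c=b\cap c,$$

$$\text{(S3)}\ \ e;0=0,\qquad \text{(W1)}\ \ e^{(b)}=e;e^{(b)}+_b1,\qquad \text{(W2)}\ \ (e+_c1)^{(b)}=(c;e)^{(b)},$$

$$\text{(W3)}\ \ \text{if $e$ is productive and } g=e;g+_bf,\text{ then } g=e^{(b)};f.$$

ProbGKAT [3] adds return values and probabilistic choices and loops. Weighted GKAT (wGKAT) [4] adds return values and choices $e\,{}_r{\oplus}_s\,f$ with weights in a semiring. Throughout, these names denote the axiom systems *without* the following principle.

> **UA$_n$.** A system of at most $n$ equations $\xi_j=R_j$ has at most one solution up to provable equality, if each $R_j$ is built by choice operators from expressions and from terms $e;\xi_k$ with $e$ productive.

The uniqueness axiom UA is the union of all UA$_n$. Rule W3 follows from W1 and UA$_1$.

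### Previous results

With UA, GKAT is complete for language equivalence [1] and, omitting S3, for bisimilarity [2]. With UA, ProbGKAT and wGKAT are complete for bisimilarity [3, 4]. Completeness without UA was conjectured in [1]. It is posed for all three systems in [4], and is recorded as open in 2026 [10].

UA is known to be unnecessary for the skip-free fragments of GKAT and ProbGKAT [5, 6]. Those proofs build on Grabmayer and Fokkink [7]. The analogous problem for Milner's axioms for regular expressions has a positive answer, due to Grabmayer [8]. For an extension of GKAT with goto, a complete calculus internalizes systems of equations as label environments [9].

### New results

**Theorem A.** For every $n\ge1$ there are two bisimilar GKAT expressions, over one action and four primitive tests, whose equality is not derivable in any of the following systems:

1. GKAT with UA$_n$;
2. ProbGKAT with UA$_n$;
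3. wGKAT with UA$_n$, over any positive Conway semiring without zero divisors.

For $n=1$, and hence for the original finite systems, three primitive tests suffice.

Part 1 gives incompleteness for both language equivalence and bisimilarity. Part 3 covers all eight semirings listed in [4].

**Corollary B.** No extension of GKAT by some UA$_n$ and finitely many valid equation schemes is complete.

For a return value $v$, consider the cancellation rule

$$\text{(C)}\qquad \text{from } e;v=f;v \text{ infer } e=f,\quad\text{provided $v$ occurs in neither $e$ nor $f$.}$$

**Theorem C.**

1. Over every semiring admitted in [4], wGKAT proves $e;v=f;v$ whenever $e$ and $f$ are bisimilar. Hence, given a spare return value, wGKAT with (C) is sound and complete for bisimilarity.
2. Fix an action $a$. GKAT without S3 becomes sound and complete for bisimilarity on adding the rule: from $e;0=f;0$ and $e;a;0=f;a;0$ infer $e=f$.
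3. Extend GKAT by a productive constant $v$ with $v;e=v$, restrict S3 to $v$-free $e$, and add (C). Then two GKAT expressions are provably equal exactly when they are language equivalent.

To prove Theorem A we construct an automaton with three cycles, each of which can be implemented by a while loop in two ways. We refine bisimilarity so that it remembers part of this choice, and show that small guarded systems still have unique solutions in the refined quotient. The proof of Theorem C, in Section 6, is independent.

## 2. The unprovable equation

Fix $n\geq1$, an even number $N>n$, an action $a$, and nine atoms $\mathsf{x,y,w,b,c,d,p,q,z}$. The deterministic automaton $C$ is given below. Indices on $X,Y,W$ are taken modulo $N$, and every edge performs $a$.

| State | Edges | Accepts |
|---|---|---|
| $X_j$, $j$ even | $\mathsf x\to X_{j+1},\ \mathsf c\to W_0,\ \mathsf d\to T_0,\ \mathsf q\to Q$ | $\mathsf w$ |
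| $X_j$, $j$ odd | $\mathsf x\to X_{j+1},\ \mathsf c\to T_0$ | |
| $Y_j$, $j$ even | $\mathsf y\to Y_{j+1},\ \mathsf c\to W_0,\ \mathsf d\to T_0,\ \mathsf p\to P$ | $\mathsf{w,x}$ |
| $Y_j$, $j$ odd | $\mathsf y\to Y_{j+1},\ \mathsf c\to T_0$ | |
| $W_j$, $j$ even | $\mathsf w\to W_{j+1},\ \mathsf b\to T_1,\ \mathsf p\to P,\ \mathsf q\to Q$ | |
| $W_j$, $j$ odd | $\mathsf w\to W_{j+1},\ \mathsf b\to T_2$ | |
| $T_0$ | $\mathsf x\to X_0$ | $\mathsf{b,d,p,q}$ |
| $T_1$ | $\mathsf w\to W_0$ | $\mathsf{p,y}$ |
| $T_2$ | $\mathsf w\to W_0,\ \mathsf y\to Y_0,\ \mathsf q\to T_1$ | $\mathsf x$ |
| $P$ | $\mathsf x\to X_0$ | |
| $Q$ | $\mathsf y\to Y_0$ | |

In addition, $X_0,Y_0,W_0$ accept $\mathsf z$. Everything else is rejected.

The states are pairwise non-bisimilar: different rows enable different atoms, and $\mathsf z$ distinguishes positions on a cycle. This is the only use of $\mathsf z$. For $N=2$ it can be dropped, leaving eight atoms and eleven states. Cycles with conflicting exits, like these, are the standard obstruction to expressibility by while programs [2, 11].

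Write $X,Y,W$ for the three cycles. The letter $U$ ranges over them, and $\mathsf u$ is the corresponding atom $\mathsf x$, $\mathsf y$ or $\mathsf w$. We use six sets of states.

| $(U,i)$ | $\Sigma(U,i)$ | Edges leaving the set |
|---|---|---|
| $(X,0)$ | $L_0=X\cup\{T_0,Q\}$ | $\mathsf c\to W_0;\ \mathsf y\to Y_0$ |
| $(W,1)$ | $L_1=W\cup\{T_1,P\}$ | $\mathsf b\to T_2;\ \mathsf q\to Q;\ \mathsf x\to X_0$ |
| $(W,2)$ | $L_2=W\cup\{T_2,Q\}$ | $\mathsf{b,q}\to T_1;\ \mathsf p\to P;\ \mathsf y\to Y_0$ |
| $(Y,0)$ | $F_0=L_0\cup Y\cup\{P\}$ | $\mathsf c\to W_0$ |
| $(X,1)$ | $F_1=L_1\cup X$ | $\mathsf b\to T_2;\ \mathsf q\to Q;\ \mathsf{c,d}\to T_0$ |
| $(Y,2)$ | $F_2=L_2\cup Y$ | $\mathsf{b,q}\to T_1;\ \mathsf p\to P;\ \mathsf{c,d}\to T_0$ |

Inside programs, a string of atoms denotes the test consisting of those atoms. Abbreviate

$$[b_1{:}\,e_1\mid\dots\mid b_k{:}\,e_k\mid b]\;=\;(a;e_1)+_{b_1}\bigl(\cdots((a;e_k)+_{b_k}b)\cdots\bigr).$$

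Given expressions $s,s'$, put $s_j=s$ for even $j$ and $s_j=s'$ for odd $j$. Define

$$r_{N-1}=1+_{\mathsf u}s_{N-1},\qquad r_j=(a;r_{j+1})+_{\mathsf u}s_j\quad(j<N-1),\qquad r=1+_{\mathsf z}r_0,$$

and let $\mathrm{cyc}_{\mathsf u}(s,s')=r;(a;r)^{(\mathsf u)}$. Now set

$$
\begin{aligned}
l_0&=\mathrm{cyc}_{\mathsf x}([\mathsf d{:}\,\mathsf{xbdpq}\mid\mathsf q{:}\,\mathsf y\mid\mathsf{cw}],\ [\mathsf c{:}\,\mathsf{xbdpq}\mid0]), & t_0&=[\mathsf x{:}\,l_0\mid\mathsf{bdpq}],\\
l_1&=\mathrm{cyc}_{\mathsf w}([\mathsf b{:}\,\mathsf{wpy}\mid\mathsf p{:}\,\mathsf x\mid\mathsf q],\ \mathsf b), & t_1&=[\mathsf w{:}\,l_1\mid\mathsf{py}],\\
l_2&=\mathrm{cyc}_{\mathsf w}([\mathsf q{:}\,\mathsf y\mid\mathsf{bp}],\ [\mathsf b{:}\,\mathsf{wxyq}\mid0]), & t_2&=[\mathsf w{:}\,l_2\mid\mathsf{xyq}],
\end{aligned}
$$

$$
\begin{aligned}
f_0&=\mathrm{cyc}_{\mathsf y}([\mathsf d{:}\,t_0\mid\mathsf p{:}\,[\mathsf x{:}\,l_0\mid0]\mid\mathsf{cwx}],\ [\mathsf c{:}\,t_0\mid0]),\\
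f_1&=\mathrm{cyc}_{\mathsf x}([\mathsf c{:}\,l_1\mid\mathsf{dqw}],\ \mathsf c),\\
f_2&=\mathrm{cyc}_{\mathsf y}([\mathsf c{:}\,l_2\mid\mathsf{dpwx}],\ \mathsf c),\\
g_0&=[\mathsf{cd}{:}\,t_0;[\mathsf y{:}\,f_0\mid1]\mid1],\\
g_1&=[\mathsf{bq}{:}\,t_1;[\mathsf x{:}\,f_1\mid1]\mid\mathsf p{:}\,[\mathsf x{:}\,f_1\mid0]\mid1],\\
g_2&=[\mathsf b{:}\,t_2;[\mathsf y{:}\,f_2\mid1]\mid\mathsf q{:}\,[\mathsf y{:}\,f_2\mid0]\mid1],\\
g&=(g_2;g_1)^{(\mathsf{bq})};g_0,\\
h&=(a;l_1;[\mathsf x{:}\,f_1\mid1];g)^{(\mathsf c)}.
\end{aligned}
$$

The equation of Theorem A is

$$f_0;h\;=\;f_2;g_1;g;h.\tag{$*$}$$

**Lemma 1.** Both sides of $(*)$ are bisimilar to $Y_0$.

*Proof.* Say that a program *runs* a set $\Sigma$ if it mimics $C$ and terminates exactly when $C$ accepts or is about to take an edge leaving $\Sigma$. For each of the six sets, the atom at termination determines whether $C$ accepts and, if not, the target of the pending edge.

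In each use of $\mathrm{cyc}_{\mathsf u}$, the body $r$ terminates in these cases and also when $C$ is about to take a $\mathsf u$-edge to $U_0$. The atom $\mathsf u$ is not accepted in the set and labels no edge leaving it, so the loop repeats exactly in the last case. Comparing with the tables, $l_i$ runs $L_i$ and $f_i$ runs $F_i$, each from its $U_0$. Likewise $t_i$ runs $L_i$ from $T_i$.

Next, $g_1$ takes a pending edge from $F_2$ into $F_1$ and runs $F_1$, and $g_2$ does the reverse. None of $\mathsf{b,q,c,d}$ is accepted in $F_1\cup F_2$. So after a run of $F_1$, the program $g$ continues until $C$ accepts or moves to $T_0$, and in the latter case it runs $F_0$. Finally, $h$ takes the pending edge $\mathsf c\to W_0$, runs $F_1$, executes $g$, and repeats. This is correct because $\mathsf c$ is accepted nowhere. ∎

All loop bodies in $(*)$ are productive. Its two sides therefore have the same deterministic behaviour in the probabilistic and weighted semantics too.

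## 3. Stacks and regions

An *automaton* assigns to each state $s$ and atom $\alpha$ a set $\delta(s,\alpha)$, consisting of states and possibly the acceptance symbol $\checkmark$. Each state must reach only finitely many states. A *homomorphism* satisfies $\delta(\varphi s,\alpha)=\varphi(\delta(s,\alpha))$, where $\varphi\checkmark=\checkmark$.

A state has *sort* $c\in C$ if it is bisimilar to $c$. For a sorted state, $\delta(s,\alpha)$ is empty, is $\{\checkmark\}$, or is a nonempty set of states of one sort.

### 3.1 The stack automaton

To handle all three languages together, we use *extended expressions*

$$e,f::=b\mid a\mid e;f\mid e+_bf\mid e\oplus f\mid e^{(b,c)}.$$

Here $\oplus$ is nondeterministic choice. The loop $e^{(b,c)}$ may iterate on $b$ and may exit on $c$, so $e^{(b)}=e^{(b,\bar b)}$.

A *stack* is a finite sequence of extended expressions, with its top on the left. A *configuration* is a stack optionally followed by one of the labels $\xi_1,\dots,\xi_n$. Reduction on an atom $\alpha$ is defined by

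$$
\begin{aligned}
&b\,\sigma\to\sigma\ \ (\alpha\in b), &&(e;f)\,\sigma\to e\,f\,\sigma,\\
&(e+_bf)\,\sigma\to e\,\sigma\ \ (\alpha\in b), &&(e+_bf)\,\sigma\to f\,\sigma\ \ (\alpha\notin b),\\
&(e\oplus f)\,\sigma\to e\,\sigma, &&(e\oplus f)\,\sigma\to f\,\sigma,\\
&e^{(b,c)}\sigma\to e\,e^{(b,c)}\sigma\ \ (\alpha\in b), &&e^{(b,c)}\sigma\to\sigma\ \ (\alpha\in c).
\end{aligned}
$$

A *jump table* $J$ assigns to each label and atom a finite set $J(\xi_j,\alpha)$ of configurations, possibly together with $\checkmark$. The outcome set $\Delta(s,\alpha)$ consists of:

- $\checkmark$, if $s$ reduces on $\alpha$ to the empty stack;
- each $s'$ such that $s\to_\alpha^*a\,s'$ (an *ordinary* edge);
- the elements of $J(\xi_j,\alpha)$, if $s\to_\alpha^*\xi_j$.

A configuration is *dead* if no sequence of outcomes leads from it to $\checkmark$. Let $\delta$ be $\Delta$ with dead outcomes removed. This defines an automaton $G_J$; finiteness of reachable sets follows by induction on expressions. Let $S$ be its label-free part, which does not depend on $J$. Below, $G$ denotes $S$ or any $G_J$.

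For a nonempty configuration $\rho$, the *region* $D_\rho$ is the set of configurations with suffix $\rho$. **Two regions that meet are nested.** Execution can leave $D_\rho$ only through $\rho$. So for $s\in D_\rho$,

$$\delta(s,\alpha)=I\quad\text{or}\quad\delta(s,\alpha)=I\cup\delta(\rho,\alpha),\qquad\text{for some } I\subseteq D_\rho.$$

For edges from sorted states of $D=D_\rho$, this gives three rules.

- **(R1)** If some state of $D$ accepts $\alpha$, then all $\alpha$-edges stay in $D$.
- **(R2)** If an $\alpha$-edge to one sort leaves $D$, then all $\alpha$-edges to other sorts stay in $D$.
- **(R3)** If $s$ has $\alpha$-edges to a sort that does not occur in $D$, then $\delta(s,\alpha)=\delta(\rho,\alpha)$.

**Lemma 2.** Every nonempty closed walk of ordinary edges through sorted states lies in a region $D_\rho$ and has an edge $s\xrightarrow{\alpha}s'$ with $\delta(\rho,\alpha)\subseteq\delta(s,\alpha)$. In particular, no state of $D_\rho$ accepts $\alpha$.

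*Proof.* Expand the walk into reductions and action steps, and choose a configuration $\rho$ on it of least total syntactic size. Every step except loop unrolling decreases size, so each step taken from $\rho$ is an unrolling and keeps the suffix $\rho$. A step from $\tau\rho$ with $\tau$ nonempty also keeps it. Hence the walk lies in $D_\rho$. Choose an edge $s\xrightarrow{\alpha}s'$ whose expansion includes a step from $\rho$. Then $s\to_\alpha^*\rho$, which gives the inclusion. ∎

### 3.2 Cells and their types

A *$U$-cell* in an automaton is a nonempty set of states with sorts in $U$ that is closed under $\mathsf u$-edges and strongly connected by them. Every state with sort in $U$ reaches a $U$-cell along $\mathsf u$-edges.

A *$U$-region* is a region in which no state accepts $\mathsf u$ and in which both an even and an odd sort of $U$ occur. A *witness* for a $U$-cell $Z$ is a region $D_\rho$ that contains two consecutive states of $Z$ and satisfies $\delta(\rho,\mathsf u)\subseteq Z$. Every witness is a $U$-region.

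**Lemma 3.** Every cell $Z$ of $G$ has a witness. In $S$, the witness can be chosen to contain $Z$.

*Proof.* If $Z$ has a closed walk of ordinary $\mathsf u$-edges, apply Lemma 2. In $S$, take a walk through all of $Z$.

Otherwise, consider the labels to which some state of $Z$ reduces on $\mathsf u$. For each such label, $\delta(\xi_j,\mathsf u)$ is a subset of $Z$ with at most one sort. Since $N>n$, some $\mathsf u$-edge $s\to s'$ of $Z$ ends in none of these sorts, so it is ordinary. Continue along $Z$ to the first non-ordinary edge, which passes through some label $\xi_j$. Ordinary edges preserve the final label, so $s,s'\in D_{\xi_j}$. This region is a witness. ∎

**Lemma 4.** Let $D$ be a $U$-region. Exactly one sort $T_i$ occurs in $D$, and $(U,i)$ is one of the six pairs in the table. With $\Sigma=\Sigma(U,i)$:

- (a) no target of an edge leaving $\Sigma$ occurs as a sort in $D$;
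- (b) every edge from $D$ between sorts of $\Sigma$, with label other than $\mathsf u$, stays in $D$.

*Proof.* Say that $\alpha$ *stays* if all $\alpha$-edges from sorted states of $D$ stay in $D$. If $U\ne W$, then $\mathsf w$ stays by (R1).

*Case 0: $U\neq W$ and $W_0$ does not occur.* Since $\mathsf w$ stays, neither $T_1$ nor $T_2$ occurs. The $\mathsf c$-edges to $W_0$ leave, so those to $T_0$ stay. Thus $T_0$ occurs, and $\mathsf{d,p,q}$ stay. If $U=X$, then $Y_0$ does not occur, because it accepts $\mathsf x$. If $U=Y$, then $\mathsf x$ stays. This proves the claims for $L_0$ and $F_0$.

In all other cases, both an even and an odd sort of $W$ occur. By (R2) for $\mathsf b$, one of $T_1,T_2$ occurs.

*Case 1: $T_1$ occurs.* Then $U\ne Y$, and $\mathsf p,\mathsf y$ stay. The sort $Y_0$ accepts $\mathsf w$ and $\mathsf x$, so it does not occur. As $\mathsf y$ stays, neither $T_2$ nor $Q$ occurs. Hence the $\mathsf b$-edges to $T_2$ leave. By (R1), $T_0$ does not occur, and by (R2) the $\mathsf b$-edges to $T_1$ stay. If $U=W$, then $X_0$ does not occur, because it accepts $\mathsf w$. If $U=X$, the $\mathsf c$-edges to $T_0$ leave, so those to $W_0$ stay. This proves the claims for $L_1$ and $F_1$.

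*Case 2: $T_2$ occurs and $T_1$ does not.* Then $U\ne X$, and $\mathsf x$ stays. The $\mathsf b$- and $\mathsf q$-edges to $T_1$ leave. So $T_0$ does not occur, and the $\mathsf b$-edges to $T_2$ and the $\mathsf q$-edges to $Q$ stay.

If $P$ occurred, then $D$ would contain an $X$-cell. By Cases 0 and 1, its witness would contain $T_0$ or $T_1$, and not $T_2$. That region would meet $D$ without being nested with it. So $P$ does not occur.

If $U=W$, then $Y_0$ does not occur, because it accepts $\mathsf w$. If $U=Y$, the $\mathsf c$-edges to $W_0$ stay by (R2). This proves the claims for $L_2$ and $F_2$. ∎

Call $i$ the *type* of $D$. Two such regions that meet are nested, so they have the same type, even if they belong to different cycles. By Lemma 3, every cell of $S$ therefore has a well-defined *type*: that of any $X$-, $Y$- or $W$-region meeting it.

## 4. A rigid quotient

For a cell $Z$, define the following nonempty sets of cells.

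| Notation | Defined for | Cells reachable from $Z$ by a word in |
|---|---|---|
| $Z\mathbf X$ | $W$- and $Y$-cells | $\mathsf p\,\mathsf x^+$ |
| $Z\mathbf Y$ | $W$- and $X$-cells | $\mathsf q\,\mathsf y^+$ |
| $Z\mathbf W$ | $X$- and $Y$-cells | $\mathsf c\,\mathsf w^*$ |
| $Z\mathbf T$ | $X$- and $Y$-cells | $\mathsf d\,\mathsf x^+$ |

Thus $Z\mathbf T$ consists of $X$-cells reached through $T_0$. Extend these operations to sets of cells by union. Homomorphisms map cells onto cells and, by lifting paths, commute with all four operations.

We now define *marks* in $S$.

- A $W$-cell $w$ is marked if $w(\mathbf{XW})^k$ contains a cell of type 1 for some $k\ge0$.
- A $Y$-cell $y$ is marked if it has type 0 and $y\mathbf W$ contains a marked cell.
- A state with sort in $U\in\{W,Y\}$ is marked if it reaches a marked cell along $\mathsf u$-edges. No other state is marked.

Let $\approx$ be the largest bisimulation on $S$ that relates only states with equal marking. Put $M=S/{\approx}$, and write $[s]$ for the class of $s$. Every cell of $M$ is the image of a cell of $S$, called a *lift*, and has the same marking.

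A mark-respecting bisimulation on $M$ is contained in the identity. Also, a state with sort in $U$ is marked exactly when one of its $\mathsf u$-successors is. Hence $M$ is *extensional*: two states with the same outcomes on every atom are equal.

**Lemma 5.** In a $U$-cell of $M$, states whose sorts have indices of equal parity have the same $\alpha$-successors for every $\alpha\ne\mathsf u$.

*Proof.* Take a lift $Z$ and a witness $D_\rho\supseteq Z$ of type $i$. Let $B$ be the set of states of $D_\rho$ with sort in $\Sigma=\Sigma(U,i)$. By Lemma 4 and the witness condition, edges from $B$ to sorts in $\Sigma$ stay in $B$. By (R3), the successor set for an $\alpha$-edge leaving $\Sigma$ is always $\delta(\rho,\alpha)$.

All cells in $B$ have type $i$. Its $W$-cells are equally marked: for $i=1$ all are marked, and for $i=2$ all have the same $\mathsf p$-successors. Its $Y$-cells are equally marked: for $i=2$ none is marked, and for $i=0$ all have the same set $y\mathbf W$.

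So relating states of $B$ with equal sorts, together with the identity on $S$, gives a mark-respecting bisimulation. The image of $B$ thus has only one state of each sort, and the claim follows. ∎

For $\Sigma$ among the six sets, a *$\Sigma$-block* is a set $B\subseteq M$ of states with sorts in $\Sigma$ such that:

1. edges from $B$ to sorts in $\Sigma$ stay in $B$;
2. for each $\alpha$, all states of $B$ whose $\alpha$-edges leave $\Sigma$ have the same $\alpha$-successors, called the *$\alpha$-exit* of $B$;
3. if $\Sigma=F_i$, every cell in $B$ with sorts in $L_i$ lies in an $L_i$-block.

A $U$-cell of $M$ is *$i$-closed* if it lies in a $\Sigma(U,i)$-block. A cell may be closed for both of its possible indices.

**Lemma 6.** If a cell $Z$ of $G$ has a witness of type $i$, then $\varphi Z$ is $i$-closed for every homomorphism $\varphi:G\to M$.

*Proof.* Let $B$ be the set of states of the witness with sort in $\Sigma=\Sigma(U,i)$. We show that $\varphi(B\cup Z)$ is a block.

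All $\mathsf u$-edges from $B\cup Z$ stay in $B\cup Z$. The other edges from $B$ satisfy conditions 1 and 2 by Lemma 4 and (R3). The set $B$ contains states of $Z$ of both parities, so Lemma 5 extends these conditions to all of $\varphi Z$. This settles the cases $\Sigma=L_i$.

For $\Sigma=F_i$, a cell of the image with sorts in $L_i$ is the image of a cell contained in $B$. Any witness for that cell meets the given witness, so it has type $i$. The case already proved gives condition 3. ∎

In particular, a cell of $M$ with a lift of type $i$ is $i$-closed. The next two lemmas limit the ways in which cells can be closed twice.

**Lemma 7.** Suppose a $W$-cell $w$ of $M$ is both 1-closed and 2-closed. Then:

- (a) every cell in $w\mathbf X$ has a lift of type 1;
- (b) every cell in $w\mathbf Y$ is unmarked;
- (c) $Z\mathbf T$ is the same for all $Z\in w\mathbf X\cup w\mathbf Y$.

*Proof.* Let $B_1$ and $B_2$ be an $L_1$-block and an $L_2$-block containing $w$. The $\mathsf b$-exit of each consists of successors of states of $w$, and so lies in the other. Thus $B_1\cup B_2$ is closed under $\mathsf b$- and $\mathsf w$-edges.

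Start in $S$ over a $W_0$-state of $w$ and follow $\mathsf{bwwbw}$ repeatedly. By finiteness we obtain a closed walk over $B_1\cup B_2$ that passes through sorts $T_1$ and $T_2$. Let $D$ be its region from Lemma 2.

By (R1), $\mathsf p,\mathsf x,\mathsf y$ stay in $D$. So $D$ contains a $Y_0$-state, which accepts $\mathsf w$. The unaccepted atom of Lemma 2 must therefore be $\mathsf b$. Hence $T_0$ does not occur in $D$. No cell in $D$ has type 0, since its witness could not be nested with $D$.

Take a $W_0$-state $s$ and a $T_2$-state $t$ on the walk. Whether $[s]$ lies in $B_1$ or in $B_2$, it reaches the same states by $\mathsf{px}$ as $w$ does. Also $[t]\in B_2$, so $[t]$ reaches by $\mathsf y$ the same states as $w$ does by $\mathsf{qy}$. Hence every cell of $w\mathbf X\cup w\mathbf Y$ has a lift inside $D$.

These lifts have type 1 for $X$-cells and type 2 for $Y$-cells, which gives (a) and (b). Rule (R3) for $\mathsf d$ gives (c). ∎

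**Lemma 8.** If an $X$-cell $x$ of $M$ is 0-closed and has a lift of type 1, then no cell in $x\mathbf W$ is 2-closed.

*Proof.* Suppose $w\in x\mathbf W$ is 2-closed. By Lemma 4, $w$ has a lift inside a type 1 witness for the lift of $x$. So $w$ is marked and 1-closed, and Lemma 7 applies.

An $F_1$-block containing $x$ also contains $w$ and the cells of $w\mathbf X$. Its $\mathsf q$-exit gives $w\mathbf Y=x\mathbf Y$. Its $\mathsf d$-exit gives $Z\mathbf T=x\mathbf T$ for $Z\in w\mathbf X$. By Lemma 7, every $y\in x\mathbf Y$ is therefore unmarked and satisfies $y\mathbf T=x\mathbf T$.

An $L_0$-block containing $x$ also contains the cells of $x\mathbf T$. Its exits give $x\mathbf{TY}=x\mathbf Y$ and $x\mathbf{TW}=x\mathbf W$. Thus

$$y\mathbf{TY}=x\mathbf Y\quad\text{and}\quad y\mathbf{TW}=x\mathbf W\qquad\text{for all }y\in x\mathbf Y.\tag{1}$$

Lift a cell of $x\mathbf Y$ and apply $\mathbf{TY}$ repeatedly. By (1) and finiteness, some $y\in x\mathbf Y$ has a lift $\tilde y$ with $\tilde y\in\tilde y(\mathbf{TY})^k$ for some $k\ge1$. So there is a closed walk through all of $\tilde y$ and through a $T_0$-state, with labels among $\mathsf{d,x,q,y}$.

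The sort $T_0$ accepts $\mathsf d$ and $\mathsf q$, and $Y_0$ accepts $\mathsf x$. The unaccepted atom of Lemma 2 is therefore $\mathsf y$, and the walk lies in a $Y$-region of type 0. So $\tilde y$ has type 0 and $y$ lies in an $F_0$-block.

The $\mathsf c$-exit of that block and (1) give $y\mathbf W=y\mathbf{TW}=x\mathbf W$. This set contains the marked cell $w$. Hence $\tilde y$ is marked, a contradiction. ∎

**Lemma 9.** The following hold in $M$.

- (a) If a $W$-cell $w$ is unmarked, then so is every cell in $w\mathbf{XW}$, and $w$ is not 1-closed.
- (b) Let $\mathcal V$ be a set of 2-closed $W$-cells such that all cells in $\mathcal V\mathbf X$ are 0-closed and $\mathcal V\mathbf{XW}\subseteq\mathcal V$. Then no cell in $\mathcal V$ is marked.
- (c) If a $Y$-cell $y$ is both 0-closed and 2-closed, then no cell in $y\mathbf W$ is marked.

*Proof.* (a) The first claim follows from the definition of marks. A lift of $w$ has type 2, so $w$ is 2-closed. If it were also 1-closed, a cell $x\in w\mathbf X$ would have a lift of type 1, by Lemma 7. The cells in $x\mathbf W$ would then have lifts of type 1 and be marked, contradicting the first claim.

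(b) If some cell in $\mathcal V$ is marked, then some $w\in\mathcal V$ has a lift of type 1, so $w$ is both 1-closed and 2-closed. Any $x\in w\mathbf X$ is 0-closed and has a lift of type 1, by Lemma 7. But $x\mathbf W\subseteq\mathcal V$, contradicting Lemma 8.

(c) The $F_2$-block shows that the cells in $y\mathbf W$ are 2-closed and that $y\mathbf{WX}=y\mathbf X$. The $F_0$-block shows that the cells in $y\mathbf X$ are 0-closed and that $y\mathbf{XW}=y\mathbf W$. Apply (b) to $\mathcal V=y\mathbf W$. ∎

**Proposition 10 (rigidity).** There is at most one homomorphism $G\to M$.

*Proof.* Let $\varphi,\psi$ be homomorphisms. By Lemmas 3 and 6, each cell $Z$ of $G$ can be given an index $i$ such that $\varphi Z$ and $\psi Z$ are both $i$-closed.

*$W$-cells.* Let $\mathcal V$ be the set of $W$-cells $w$ of $G$ with $\varphi w$ unmarked. By Lemma 9(a), $\mathcal V\mathbf{XW}\subseteq\mathcal V$ and all cells in $\mathcal V$ have index 2. Every $x\in\mathcal V\mathbf X$ has index 0: otherwise $\varphi x$ would lie in an $F_1$-block, and the unmarked cells in $(\varphi x)\mathbf W$ would be 1-closed. By Lemma 9(b), no cell in $\psi\mathcal V$ is marked. By symmetry, $\varphi$ and $\psi$ give each $W$-cell the same marking.

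*$Y$-cells.* Let $y$ have index $i$. If $(\varphi y)\mathbf W$ has no marked cell, neither does $(\psi y)\mathbf W$, and both images of $y$ are unmarked. Otherwise both sets have a marked cell. By Lemma 9(c), neither image of $y$ is closed for two indices, so all their lifts have type $i$. Both images are then marked if $i=0$, and unmarked if $i=2$.

Marks of states are determined by marks of reachable cells. So $\{(\varphi s,\psi s):s\in G\}$ is a mark-respecting bisimulation on $M$, and $\varphi=\psi$. ∎

## 5. The countermodel

The dead stacks form one class $\bot\in M$. Given stacks $\sigma_1,\dots,\sigma_n$, define $\varphi(\tau\xi_j)=[\tau\sigma_j]$ and $\varphi(\tau)=[\tau]$ for all stacks $\tau$. Say that $\sigma_1,\dots,\sigma_n$ *solve* a jump table $J$ if

$$\delta(\varphi s,\alpha)=\varphi(\Delta(s,\alpha))\setminus\{\bot\}\tag{2}$$

holds for every label $s$ and atom $\alpha$.

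**Lemma 11.** If $(\sigma_j)$ and $(\sigma'_j)$ solve the same table, then $\tau\sigma_j\approx\tau\sigma_j'$ for all $\tau$ and $j$.

*Proof.* The configurations $\tau\xi_j$ and $\tau\sigma_j$ execute identically until $\tau$ is exhausted, so (2) holds for all configurations $s$. Induction on the length of a path to $\checkmark$, in each direction, shows that $s$ is dead exactly when $\varphi s=\bot$. Thus $\varphi$ is a homomorphism $G_J\to M$. Apply Proposition 10. ∎

If $\sigma\approx\sigma'$, both stacks solve the table $J(\xi_1,\alpha)=\delta(\sigma,\alpha)$. Hence, for $m=[\sigma]$, the following are well defined:

$$e\cdot m=[e\,\sigma],\qquad e_\alpha(m)=\{[\tau\sigma]:e\to_\alpha^*a\,\tau\}\setminus\{\bot\}.$$

Let $E(e)$ be the set of atoms on which $e$ reduces to the empty stack. Write $\langle\Phi\rangle A$ for $A$ if $\Phi$ holds and for $\emptyset$ otherwise. The reduction rules and extensionality give $(e;f)\cdot m=e\cdot(f\cdot m)$ and

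$$
\begin{aligned}
\delta(e\cdot m,\alpha)&=e_\alpha(m)\cup\langle\alpha\in E(e)\rangle\,\delta(m,\alpha),\\
b_\alpha(m)&=\emptyset,\\
(e;f)_\alpha(m)&=e_\alpha(f\cdot m)\cup\langle\alpha\in E(e)\rangle\,f_\alpha(m),\\
(e+_bf)_\alpha(m)&=\langle\alpha\in b\rangle\,e_\alpha(m)\cup\langle\alpha\notin b\rangle\,f_\alpha(m),\\
(e\oplus f)_\alpha(m)&=e_\alpha(m)\cup f_\alpha(m),\\
(e^{(b,c)})_\alpha(m)&=\langle\alpha\in b\rangle\,e_\alpha(e^{(b,c)}\cdot m).
\end{aligned}\tag{3}
$$

The map $E$ obeys the usual GKAT clauses, together with $E(e\oplus f)=E(e)\cup E(f)$ and $E(e^{(b,c)})=c$.

Lemma 11 has the following consequence.

> **(U)** Suppose equations prescribe each $\delta(m_j,\alpha)$, for $j\le n$, as a finite union of sets $e_\alpha(m_k)$ and a fixed finite set of outcomes. Then they have at most one solution in $M$.

Indeed, for each summand $e_\alpha(m_k)$ put the configurations $\tau\xi_k$ with $e\to_\alpha^*a\,\tau$ into $J(\xi_j,\alpha)$, and add representatives of the fixed outcomes.

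Define $e\simeq f$ to mean that $E(e)=E(f)$ and $e_\alpha=f_\alpha$ for all $\alpha$. By (3) and extensionality, $e\simeq f$ implies $e\cdot m=f\cdot m$ for all $m$.

**Proposition 12.** The relation $\simeq$ is a congruence on extended expressions. It satisfies the GKAT axioms, and UA$_n$ with both $+_b$ and $\oplus$ as choice operators.

*Proof.* *Congruence.* For sequencing and the choices, use (3). The element $m'=e^{(b,c)}\cdot m$ satisfies

$$\delta(m',\alpha)=\langle\alpha\in b\rangle\,e_\alpha(m')\cup\langle\alpha\in c\rangle\,\delta(m,\alpha).$$

By (U) and (3), the $\simeq$-class of a loop depends on its body only through the maps $e_\alpha$. This proves congruence for loops, and also W2.

*Loop-free axioms.* By (3), sequencing is a monoid operation with left zero $0$. It restricts to intersection on tests and distributes on the right over both choices. The operation $+_b$ is a case distinction on atoms, and $\oplus$ is atomwise union with unit $0$. Axiom S3 holds because $0\cdot m=\bot$ and $e_\alpha(\bot)=\emptyset$.

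*Unrolling.* Let $\ell=e^{(b,c)}$. If $e_\alpha=f_\alpha$ for all $\alpha$ in a test $d$, then

$$d;\ell\ \simeq\ d;\bigl((b;f;\ell)\oplus c\bigr).\tag{4}$$

Both sides have termination set $d\cap c$, and both have the maps $m\mapsto\langle\alpha\in d\cap b\rangle\,e_\alpha(\ell\cdot m)$. Taking $d=1$ and $f=e$ gives unrolling, and in particular W1.

*Uniqueness.* Let $(s_j)$ and $(s_j')$ solve a system as in UA$_n$, up to $\simeq$, and fix $m$. The coefficients are productive. So by (3), the families $(s_j\cdot m)$ and $(s_j'\cdot m)$ satisfy the same equations of the form (U), and they are equal. Substituting this into the right-hand sides and using (3) again gives $(s_j)_\alpha(m)=(s'_j)_\alpha(m)$. Productivity also gives $E(s_j)=E(s'_j)$. Hence $s_j\simeq s_j'$. Rule W3 follows. ∎

**Proof of Theorem A.** We first separate the two sides of $(*)$, viewed as stacks of sort $Y_0$.

From $f_0;h$, the $\mathsf y$-edges lead to the cell $y$ of the outer loop of $f_0$. The region of that loop contains a $T_0$-state, so $y$ has type 0. The set $y\mathbf W$ consists of the cell of the loop of $l_1$ at the start of $h$, which has type 1. So $f_0;h$ is marked.

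From $f_2;g_1;g;h$, the $\mathsf y$-edges lead to the cell of the outer loop of $f_2$. The region of that loop contains a $T_2$-state, so this stack is unmarked.

The two sides therefore act differently on the class of the empty stack, and they are not related by $\simeq$. Lemma 1 and Proposition 12 prove part 1. Any further actions in a derivation can be replaced by $a$.

For parts 2 and 3 we forget the weights. Write $|r|e$ for $e$ if $r\neq0$, and for $0$ otherwise. Translate return values to $0$, actions to $a$, and recursively

$$e\,{}_r{\oplus}_s\,f\mapsto|r|e\oplus|s|f,\qquad e\oplus_rf\mapsto|r|e\oplus|1-r|f,\qquad e^{[r]}\mapsto e^{(|r|1,\ |1-r|1)}.$$

The translation fixes $(*)$. A sum of weights is nonzero exactly when some summand is, and a product is nonzero exactly when both factors are. Also $s^*=1+ss^*\ne0$. In particular, productivity is preserved. The axioms translate as follows.

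- The loop-free axioms of [3, 4] become instances of the loop-free laws established above.
- The axiom identifying $e^{[1]}$ with $e^{(1)}$ becomes an identity, and W2 is unchanged.
- The unrolling axioms follow from (4). So do the rules that remove a skip branch from a loop body (L2 in [4] and its probabilistic counterparts), because a skip branch contributes nothing to $e_\alpha$.
- The fixpoint rules and UA$_n$ follow from unrolling and UA$_n$ for $\simeq$.

Hence every derivable equation translates into $\simeq$, and $(*)$ is not derivable. ∎

**Proof of Corollary B.** An equation scheme has expression variables and test variables. It is valid if all its instances, over all alphabets, are language equivalences.

In each given scheme, replace the $i$th expression variable by $1+_{b_i}p_i$, with a fresh primitive test $b_i$ and a fresh action $p_i$. Replace test variables by fresh primitive tests. By the completeness theorem of [1], the finitely many resulting equations are derivable in GKAT with UA$_m$, for some $m\geq n$.

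Substituting tests for primitive tests and productive expressions for actions preserves derivations. By the fundamental theorem of GKAT [1, 2], every $e$ is provably equal to $1+_{E(e)}e'$ for some productive $e'$. So GKAT with UA$_m$ derives every instance of the schemes. By Theorem A it is incomplete. ∎

## 6. Completeness with cancellation

Notation in this section is independent of Sections 2–5. Let $\mathcal E$ be the set of expressions modulo the axioms under consideration, without UA or cancellation. Call $k\in\mathcal E$ *final* if $k;g=k$ for all $g$, and let $K$ be the set of final elements.

Final elements can be placed anywhere inside a loop, since they never return control to it. Grabmayer [8] exploits non-terminating processes in a related way. We also use the idea of redirecting edges to bisimilar states from [7].

### 6.1 Nested systems

A *form* $\theta$ over a set $X$ assigns to each atom $\alpha$ a finite weighted sum $\theta_\alpha$ of outcomes. An outcome is acceptance $\checkmark$, rejection, a return value, or a pair $(p,x)$ with $p$ an action and $x\in X\sqcup K$. For GKAT, each $\theta_\alpha$ is a single outcome. We identify an outcome with the corresponding constant form.

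Let $\theta[\eta]$ be obtained by substituting $\eta_\alpha$ for $\checkmark$ in each $\theta_\alpha$. Let $\eta+_b\theta$ agree with $\eta$ on $b$ and with $\theta$ elsewhere. A map $\pi:X\to X'\sqcup K$ acts on forms by renaming.

For $s:X\to\mathcal E$, extended by the identity on $K$, and $g\in\mathcal E$, let $\theta\langle s,g\rangle$ be the guarded weighted sum described by $\theta$. In it, $\checkmark$ is read as $g$, rejection as $0$, and $(p,x)$ as $p;s(x)$. The laws for generalized sums [1, 2, 4] give

$$
\begin{aligned}
\theta[\eta]\langle s,g\rangle&=\theta\langle s,\eta\langle s,g\rangle\rangle,\\
\theta\langle s,g\rangle;g'&=\theta\langle s;g',\,g;g'\rangle,\\
(\pi\theta)\langle s,g\rangle&=\theta\langle s\circ\pi,g\rangle.
\end{aligned}\tag{5}
$$

These express flattening of sums under an atom, right distributivity, and collection of equal summands. We also use the fundamental theorem [2, 4], which states that $e=\partial(e)\langle\mathrm{id},1\rangle$, where $\partial(e)$ is the derivative of $e$. None of these facts uses UA or S3.

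A *system* is a finite set $X$ with a form $\beta(x)$ over $X$ for each $x\in X$. A *$g$-solution* is a map $s$ with $s(x)=\beta(x)\langle s,g\rangle$ for all $x$. A *homomorphism* is a map $\pi$ between the state sets with $\beta(\pi x)=\pi\beta(x)$. By (5), solutions pull back along homomorphisms. Write $X[\eta]$ for the result of replacing every $\beta(x)$ by $\beta(x)[\eta]$.

*Nested* systems are built from the empty system by two kinds of step.

- **State.** Add to a nested $X$ one state whose form is over $X$.
- **Loop.** Add to a nested $X$ the states of $Y[\eta+_b\theta]$. Here $Y$ is nested, $\eta$ is a $\checkmark$-free form over $Y$, and $\theta$ is a form over $X$.

If $X,Y$ are nested and $\theta$ is a form over $X$, then $X\sqcup Y[\theta]$ is nested, by induction on $Y$. In particular, $X\sqcup Y$ is nested.

These systems are a variant of the well-nested automata of [1]. The next two lemmas adapt standard arguments [1, 6, 7].

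**Lemma 13.** For each nested system there is a map $s$ such that, for every $g$, the map $s;g$ is its unique $g$-solution.

*Proof.* Use induction on the construction. A state step is immediate from (5).

For a loop step, let $s_X,s_Y$ be given by induction. A $g$-solution $s$ must equal $s_X;g$ on $X$. By (5), its restriction to $Y$ is a $z$-solution of $Y$, where $z=(\eta+_b\theta)\langle s,g\rangle$. So it equals $s_Y;z$ there. Thus $g$-solutions correspond to solutions of

$$z=e;z+_bf;g,\qquad\text{where } e=\eta\langle s_Y,1\rangle\text{ and } f=\theta\langle s_X,1\rangle.$$

Since $\eta$ is $\checkmark$-free, $e$ is productive. By unrolling and the fixpoint rule, the unique solution is $z=e^{(b)};f;g$. ∎

**Lemma 14.** For every expression $e$ there are a nested system $X_e$, a form $\iota_e$ over it, and a map $\kappa$ from $X_e$ to expressions, such that $\kappa\beta(x)=\partial(\kappa x)$ and $\kappa\iota_e=\partial(e)$.

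*Proof.* For tests and return values use the empty system. For an action $p$ use one state $x$, with $\beta(x)=\checkmark$, $\kappa x=1$ and $\iota_p=(p,x)$. For a choice, take the disjoint union and the corresponding choice of the initial forms.

For $e;f$ use $X_f\sqcup X_e[\iota_f]$ with initial form $\iota_e[\iota_f]$, and replace $\kappa x$ by $\kappa x;f$ on $X_e$.

For $e^{(b)}$, obtain $\eta_\alpha$ from $(\iota_e)_\alpha$ by deleting $\checkmark$ and scaling by the star of its weight. In GKAT, replace $\checkmark$ by rejection instead. Use $X_e[\eta+_b\checkmark]$ with initial form $\eta+_b\checkmark$, and replace $\kappa x$ by $\kappa x;e^{(b)}$.

In each case the required identities are the defining clauses of $\partial$. ∎

### 6.2 Closed systems

A *closed* system is one of the form $Y[\eta]$, where $Y$ is nested and $\eta$ is a $\checkmark$-free form over $Y$. It is nested and does not mention $\checkmark$. By Lemma 13 it has a unique solution, which is independent of $g$ and therefore takes values in $K$.

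We *restrict* a system to a subset by deleting the other states and replacing their occurrences by chosen elements of $K$. By induction on the construction, a restriction of a closed system is closed.

**Proposition 15.** If $\pi:Y[\eta]\to C$ is a surjective homomorphism from a closed system, then $C$ has a solution. Consequently, the solution of $Y[\eta]$ is constant on the fibres of $\pi$.

*Proof.* The second claim follows from the first by pullback and uniqueness. We prove the first by induction on $|C|$ and, secondarily, on the total number of steps in the construction of $Y$. If $|C|\le1$, then $C$ is itself closed. Otherwise, let $D_1,\dots,D_m$ be the sets added by the successive outermost steps that build $Y$.

*Case 1: $\pi D_i=C$ for some $i$.* Then $D_i$ was added by a loop step, with body $Y'$, say. In $Y[\eta]$ its forms are $\beta_{Y'}(y)[\eta']$, for one $\checkmark$-free form $\eta'$ over $Y$. Choose $r:Y\to D_i$ with $\pi r=\pi$. Then $\pi:Y'[r\eta']\to C$ is a surjective homomorphism, and the secondary induction applies.

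*Case 2: $\pi D_i\ne C$ for all $i$.* For each $c\in C$, choose a representative $r(c)$ in the first $D_i$ that meets $\pi^{-1}(c)$. Replace $\eta$ by $r\pi\eta$. The system remains closed, and $\pi$ remains a homomorphism. Let $s$ be its solution and put $t=s\circ r$.

We show by induction on $i$ that $s=t\circ\pi$ on $D_1\cup\dots\cup D_i$. Put

$$P=\pi D_i,\qquad Z=(D_1\cup\dots\cup D_i)\cap\pi^{-1}P.$$

The set $Z$ contains $D_i$ and the representatives of all elements of $P$.

Suppose a state $y\notin Z$ occurs in the form of a state of $Z$. Then $y$ either lies in some $D_j$ with $j<i$, or occurs in $\eta$ and so is a representative. In both cases $\pi y\notin P$ and $s(y)=t(\pi y)$.

Restrict $Y[\eta]$ to $Z$ using the constants $t\circ\pi$, and restrict $C$ to $P$ using the constants $t$. By the preceding paragraph, $s|_Z$ solves the first restriction, and $\pi:Z\to P$ is a surjective homomorphism between the two. Since $|P|<|C|$, the main induction shows that $s|_Z$ is constant on fibres. As $Z$ contains the representatives, $s=t\circ\pi$ on $D_i$.

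Thus $s=t\circ\pi$ everywhere, and $t$ solves $C$ by (5). ∎

**Proof of Theorem C.** *Completeness in parts 1 and 2.* Let $e$ and $f$ be bisimilar, and put $Y=X_e\sqcup X_f$. Let $k$ be $v$, $0$ or $a;0$. Let $\eta$ be the corresponding form: $v$, rejection, or $(a,0)$.

By the fundamental theorem and (5), $s(x)=\kappa x;k$ solves the closed system $Y[\eta]$. The map $\pi$ sending $x$ to the bisimilarity class of $\kappa x$ is a homomorphism onto a quotient system, and $\pi\iota_e=\pi\iota_f$. Proposition 15 gives $s=t\circ\pi$ for some $t$. Hence

$$e;k=\iota_e\langle s,k\rangle=(\pi\iota_e)\langle t,k\rangle=(\pi\iota_f)\langle t,k\rangle=f;k.$$

One application of the relevant cancellation rule gives $e=f$.

*Completeness in part 3.* Let $e,f$ be language equivalent, and form $Y[v]$ and $s$ as above. Call a state dead if it cannot reach $v$. The restriction to the dead states is closed and is solved by $0$, because $p;0=0$. So $s=0$ on dead states.

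Restrict to the other states and replace every outcome $(p,0)$ by rejection. The resulting system is closed and is still solved by $s$. Modify $\iota_e[v]$ and $\iota_f[v]$ in the same way, which preserves their values. The system is deterministic and has no dead states. So the quotient map by language equivalence is a homomorphism, and it identifies the two modified initial forms. Proposition 15 gives $e;v=f;v$, and (C) gives $e=f$.

*Soundness.* By [2, 4], bisimilarity is a congruence closed under the original rules. Rule (C) preserves it, since for fresh $v$ the automaton of $e;v$ is that of $e$ with acceptance renamed to $v$.

For part 2, fix an atom. If $e$ rejects it, both $e;0$ and $e;a;0$ reject. If $e$ accepts it, only the second acts. If $e$ acts, both act and continue with the derivative of $e$. So the pairs $(e,f)$ that satisfy both premises up to bisimilarity form a bisimulation.

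For part 3, interpret an expression by two languages of guarded strings: its normally terminating runs and its returning runs. The equational axioms hold, with S3 restricted as stated. Rule W3 holds by induction on the length of strings. Rule (C) holds because, for $v$-free $e$, the returning runs of $e;v$ are exactly the terminating runs of $e$. ∎

## 7. Remaining questions

Theorem C(3) uses one auxiliary constant. We have not determined whether finitely many rules in the original signature can axiomatize language equivalence; Corollary B shows that additional equations cannot. Theorem A also leaves open the case of fewer than three primitive tests and, for wGKAT, semirings with zero divisors.
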